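# Order-optimal regret for reinforcement learning with an arbitrary kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakili (COLT 2024) asked for the optimal regret in episodic Markov decision processes (MDPs) whose transitions lie in a reproducing kernel Hilbert space (RKHS). We give a polynomial-time algorithm with regret $\tilde O(H^{7/2}\sqrt{T\gamma_T})$ for every kernel and every fixed sequence of initial states. Here $T$ is the number of episodes, $H$ is the horizon and $\gamma_T$ is the maximal information gain. A lower bound shows that the order $\sqrt{T\gamma_T}$ is optimal up to logarithms. The same algorithm has regret $\tilde O(H^{7/2}\sqrt{dT})$ in $d$-dimensional linear MDPs, with polylogarithmic dependence on the number of actions. It also attains the minimax exponent for Hölder-smooth MDPs of every order.

## 1. Problem and results

### 1.1 Model

Let $S$ be a standard Borel state space, $\mathcal A$ an action set, and $Z=S\times\mathcal A$. At step $h\in[H]$, a pair $z\in Z$ produces a reward $y$ and a next state $s'$, whose joint law depends only on $(h,z)$. The next state has law $P_h(\cdot|z)$. The reward has mean $r_h(z)\in[0,1]$, and $y-r_h(z)$ is 1-sub-Gaussian.

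Write $P_hV(z)=\int V\,dP_h(\cdot|z)$. The value functions $V_h^\pi,Q_h^\pi,V_h^*,Q_h^*$ are defined as usual and vanish at step $H+1$.

The initial states $s_1^1,\dots,s_1^T$ are arbitrary and are revealed one at a time. They are fixed before play. Independent random initial states are covered by conditioning. The learner plays a policy $\pi^t$ in episode $t$, and
$$\mathrm{Reg}(T)=\sum_{t=1}^T\big(V_1^*-V_1^{\pi^t}\big)(s_1^t).$$

**Assumption A($\mathcal F$).** The learner knows a class $\mathcal F\ni0$ of functions on $Z$ and measurable functions $r_h^0$ such that:

- $P_hV\in\mathcal F$ for all $h<H$ and all measurable $V:S\to[0,1]$;
- $r_h-r_h^0\in\mathcal F$ for all $h$.

Known rewards correspond to $r_h^0=r_h$, and unknown rewards to $r_h^0=0$.

In a **kernel MDP**, $\mathcal F$ is the ball of radius $B$ in the RKHS $\mathcal H$ of a measurable kernel $\kappa$ on $Z$. Vakili (2024) assumes known rewards and transition densities with $\|P_h(s'|\cdot)\|_{\mathcal H}\le u$. For densities with respect to a finite measure $\mu$, integrating over $s'$ gives a kernel MDP with $B=u\mu(S)$. Put
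$$\gamma_T=\sup_{z_1,\dots,z_T}\tfrac12\ln\det\big(I+B^2[\kappa(z_i,z_j)]_{i,j}\big).$$
This is the usual information gain at regularization $B^{-2}$. It is at most $\max(1,B^2)$ times the information gain at regularization 1.

### 1.2 Best previous results

Kernel bandits admit regret $\tilde O(\sqrt{T\gamma_T})$ (Valko et al., 2013). Vakili (2024) asked whether order-optimal regret is also attainable in kernel MDPs.

**General kernels.** Yang et al. (2020) obtain $\tilde O\big(H^2\sqrt{T\gamma_T(\gamma_T+\ln\mathcal N)}\big)$, where $\mathcal N$ is a covering number of a class of value functions. This is never better than $\gamma_T\sqrt T$. It can therefore be vacuous when the eigenvalues decay like $j^{-p}$ with $p\le2$. Chowdhury and Oliveira (2023) remove $\mathcal N$ under an additional closure assumption.

For decay $j^{-p}$ and bounded eigenfunctions, Pavlovic, Vakili and Zhao (2026) obtain the exponent $1-\frac{(p-1)^2}{2p(p+1)}$, even from preference feedback. Vakili and Olkhovskaya (2023) claimed the bandit rate for Matérn-type kernels, but Maran et al. (2024, Appendix F) identified a gap in the proof.

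**Sobolev kernels.** Hu and Simchi-Levi (2026) treat the Sobolev kernel of order $\nu+(d_S+d_A)/2$ on $[0,1]^{d_S}\times[0,1]^{d_A}$, under Vakili's density assumption. They find the exact minimax exponent
$$\max\Big\{\frac{\nu+d_A}{2\nu+d_A},\ \frac{\nu+d_A+3d_S/2}{2\nu+d_A+2d_S}\Big\}.$$
Their method uses local polynomial approximation and bounded state densities. It leaves general kernels open.

**Linear MDPs.** The best bound is $\tilde O(d\sqrt{H^3T})$ for large $T$ (He et al., 2023; Agarwal, Jin and Zhang, 2023). The matching lower bound of Zhou, Gu and Szepesvári (2021) uses exponentially many actions.

**Hölder-smooth MDPs.** For smoothness $\nu$ in dimension $d$, Maran et al. (2024) obtain the exponent $\frac{\nu+2d}{2\nu+2d}$ with a computationally inefficient algorithm. Lipschitz methods give $\frac{d+1}{d+2}$ when $\nu\ge1$ (Song and Sun, 2019).

### 1.3 New results

Let $|\mathcal A|=A\ge2$, $\delta\in(0,1)$ and $\eta=\ln(AHT/\delta)$.

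**Theorem 1 (every kernel).** There is an algorithm that, in every kernel MDP and with probability at least $1-\delta$, satisfies
$$\mathrm{Reg}(T)\le C\,H^{7/2}\,\eta\,\sqrt{T(\gamma_T+\eta)},$$
where $C$ is universal. It runs in time polynomial in $T,H,A$, given evaluations of $\kappa$ and $r^0_h$.

The bound $\tilde O(H^{7/2}\sqrt{T\gamma_T})$ also holds for compact $\mathcal A\subset\mathbb R^{d_A}$, provided $\kappa$ and $r_h^0$ are uniformly Hölder continuous in the action.

The order $\sqrt{T\gamma_T}$ is already necessary with two states, whichever kernel is placed on the actions.

**Theorem 2 (lower bound).** Let $\kappa_0$ be a kernel on a set $\mathcal X$ with $\kappa_0(x,x)\le1$, whose RKHS contains the constant $1$ with norm at most $B/2$. Let $\gamma_T$ be its information gain, and suppose that
$$\bar\gamma:=\frac{\gamma_T}{1+\ln(1+B^2T)}\ge4.$$
Then there is a set $\mathcal A\subset\mathcal X$ of at most $T$ actions with the following property. For every $H\ge2$ and every learner, some two-state kernel MDP, with known rewards and kernel $\kappa((s,a),(s',a'))=\kappa_0(a,a')$, forces
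$$\mathbb E\,\mathrm{Reg}(T)\ge\sqrt{T\bar\gamma}/64.$$

A condition on the constant function is unavoidable, since $P_h1=1$.

For eigenvalues $O(j^{-p})$ and uniformly bounded eigenfunctions, $\gamma_T=\tilde O(T^{1/p})$ (Vakili, Khezeli and Picheny, 2021). The kernel on the circle with Fourier coefficients proportional to $(1+|j|)^{-p}$ has $\gamma_T=\Omega(T^{1/p})$, as equispaced points show. Hence **the minimax exponent over these kernels is exactly $\frac{p+1}{2p}$, for every $p>1$.**

**Corollary 3 (linear MDPs).** In a $d$-dimensional linear MDP (Jin et al., 2020) with an arbitrary state space, with probability at least $1-\delta$,
$$\mathrm{Reg}(T)\le CH^{7/2}\eta\sqrt{T\big(d\ln(1+T)+\eta\big)}.$$

Thus, with polynomially many actions, the factor $d$ in previous bounds can be replaced by $\sqrt d$. This is optimal in $d$ and $T$, because tabular MDPs with $d=|S|A$ have minimax regret $\Omega(\sqrt{H^3dT})$ (Domingues et al., 2021).

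**Theorem 4 (smooth MDPs).** Let $S=[0,1]^{d_S}$ and $\mathcal A=[0,1]^{d_A}$, with $d_A\ge1$ and $d=d_S+d_A$. Let $\mathcal F$ be the ball of radius $B\ge1$ in $C^\nu(Z)$, where $\nu>0$. Under A($\mathcal F$) with $r^0_h=0$, a polynomial-time algorithm has regret
$$\tilde O\big(H^{7/2}\,T^{\frac{\nu+d}{2\nu+d}}\big).$$
Every learner has worst-case expected regret $\Omega(T^{\frac{\nu+d}{2\nu+d}})$. Here $\nu,d,B$ are fixed.

The $C^\nu$ norm is the maximum of the sup norms of the derivatives of order at most $\lceil\nu\rceil-1$ and the Hölder constants of the top-order derivatives. This class contains the "mildly smooth" MDPs of Maran et al. (2024), so Theorem 4 closes the gap left there.

To my knowledge, the upper bounds in Theorem 1, Corollary 3 and Theorem 4 (for $\nu>1$) are new even when every episode starts in the same state.

**Scope.**

1. The optimal power of $H$ is not determined. It lies between $3/2$ and $7/2$.
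2. A particular kernel, with a prescribed division of its domain into states and actions, can admit regret below $\sqrt{T\gamma_T}$. This happens in the class of Hu and Simchi-Levi, where their bound is the sharper one.
3. Several earlier bounds, including theirs, allow the initial states to react to the play. Theorem 1 would be false for such an adversary. Already at $H=1$, T. Jin (2026) proves a lower bound $\Omega(A^{1/4}\sqrt{dT})$ for linear rewards with adaptive contexts, when $2\le A\le d$ and $T\ge d^2$.

### 1.4 The idea

A motivating analogy is the work of Chagny, Meynaoui and Roche (2022) on regression with function-valued outputs. They estimate a conditional expectation operator using $m_1$ empirical principal components of the input and $m_2$ output directions. Their leading variance term is $\sigma^2m_1/n$, whatever $m_2$ is. So only the input needs regularization, and the size of the output space costs nothing. The estimator with $m_2=\infty$ goes back to Crambes and Mas (2013).

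The transition operator $P_h$ is also a conditional expectation operator, with input $\kappa(z,\cdot)$ and output the point mass at $s'$. The covering number in kernel reinforcement learning is a charge for this output space. We avoid that charge with any smoother in the sense of Section 2, of which their estimator is one example.

For this to work, both the inputs and the function $V$ to which the estimator is applied must be independent of the regression noise. Fresh data restore independence. However, standard exploration schemes revise their policy about $\gamma_T$ times, and fresh data for every revision would be too costly.

The main new step, Lemma 9, shows that **$\lceil H\ln A\rceil$ revisions suffice, whatever the dimension.** Each revision multiplies the probability of an action by the uncertainty expected to follow it. By Hölder's inequality, the geometric mean of the resulting value functions bounds the uncertainty of all policies at once.

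The update is an MDP version of the multiplicative algorithm for optimal design (Silvey, Titterington and Torsney, 1978). Its telescoping product follows Cohen, Cousins, Lee and Yang (2019). Updates of this form also occur in reward-weighted policy search (Dayan and Hinton, 1997). Using levels to keep designs independent of responses goes back to Auer (2002).

## 2. A general theorem

**Definition.** A *smoother of complexity $D>0$* for $\mathcal F$ assigns to each sequence $X=(z_1,\dots,z_n)$ with $0\le n<T$, and each $z\in Z$, weights $\alpha(z;X)\in\mathbb R^n$ and a width $\sigma(z;X)\ge0$. These are jointly measurable and satisfy
$$\|\alpha(z;X)\|_2\le\sigma(z;X),\qquad \sup_{f\in\mathcal F}\Big|f(z)-\sum_i\alpha_i(z;X)f(z_i)\Big|\le\sigma(z;X).\tag{1}$$
In addition, every sequence of length $n\le T$ satisfies
$$\sum_{i=1}^n\min\{1,\sigma(z_i;z_1,\dots,z_{i-1})^2\}\le D.\tag{2}$$

**Theorem 5.** Suppose that A($\mathcal F$) holds, $\mathcal A$ is finite, and $\mathcal F$ has a smoother of complexity $D$. With probability at least $1-\delta$, the algorithm of Section 3 satisfies
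$$\mathrm{Reg}(T)\le CH^{7/2}\eta\sqrt{T(D+\eta)}.$$

For kernels, the smoother is principal component regression.

**Lemma 6.** The ball of radius $B$ in an RKHS has weights and widths satisfying (1), for which the sum in (2) is at most $5\gamma_T$.

*Proof.* Let $\phi(z)=\kappa(z,\cdot)$ and $\Gamma=\sum_i\phi(z_i)\otimes\phi(z_i)$. Let $\Pi$ project onto the eigenvectors of $\Gamma$ with eigenvalue above $B^{-2}$. Let $\Gamma^\dagger$ invert $\Gamma$ on their span and vanish on its orthogonal complement. Define
$$\alpha_i=\langle\phi(z_i),\Gamma^\dagger\phi(z)\rangle,\qquad \sigma^2=\langle\phi(z),\Gamma^\dagger\phi(z)\rangle+B^2\|(I-\Pi)\phi(z)\|^2.$$
These are Borel functions of the Gram matrix of $z_1,\dots,z_n,z$. We have $\|\alpha\|_2^2=\langle\phi(z),\Gamma^\dagger\phi(z)\rangle$ and $\sum_i\alpha_i\phi(z_i)=\Pi\phi(z)$. This gives (1).

Put $u=\langle\phi(z),(\Gamma+B^{-2}I)^{-1}\phi(z)\rangle$. Since $1/\max(x,B^{-2})\le2/(x+B^{-2})$ for $x\geq0$, we have $\sigma^2\le2u$. Also $\min(1,2u)\le\frac52\ln(1+u)$. Along a sequence, the matrix determinant lemma gives
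$$\sum_i\ln(1+u_i)=\ln\det\big(I+B^2[\kappa(z_i,z_j)]\big)\le2\gamma_T.\qquad\square$$

## 3. The algorithm

If $D\ge T$, Theorem 5 is trivial. Assume $D<T$ and set
$$K=\lceil H\ln A\rceil,\qquad L=1+\lceil\log_4T\rceil,\qquad \epsilon=\sqrt{D/T}<1,$$
$$\iota=\ln(16AHKLT^2/\delta),\qquad \beta=1+\sqrt{2\iota},\qquad p_\ell=\frac{4^{\ell-L}}{2H}\quad(\ell\in[L]).$$
Note that $\iota\le C\eta$ and $\sum_\ell p_\ell<1$.

### Bins

Data are kept in initially empty bins indexed by
$$j=(\ell,k,h,e)\in[L]\times[K]\times[H]\times\{\mathrm x,\mathrm v\}.$$
We call $\ell$ the level. The x-bins guide exploration, and the v-bins estimate values.

A bin holds triples $(z_i,y_i,s_i')$ observed at step $h$. The $z_i$ are its *inputs*, and the pairs $(y_i,s_i')$ are its *outputs*. Let $\alpha_i(z)$ and $\sigma_j(z)$ be the weights and width given by its inputs. Define
$$\hat P_jV(z)=\sum_i\alpha_i(z)V(s_i'),\qquad \hat r_j(z)=r_h^0(z)+\sum_i\alpha_i(z)\big(y_i-r_h^0(z_i)\big).$$
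When the level is understood, we write $\hat P^e_{k,h}$, $\hat r^e_{k,h}$ and $\sigma^e_{k,h}$.

### Planning

Before each episode, recompute everything below from the current bins. Start with the active sets $\mathcal A_{1,h}(s)=\mathcal A$. For $\ell=1,\dots,L$, perform the following three steps. We suppress $\ell$ where possible.

**Step 1: exploration policies.** Let $\pi_{1,h}(\cdot|s)$ be uniform on $\mathcal A_{\ell,h}(s)$. For $k=1,\dots,K$, put $U_{k,H+1}=0$, and for $h=H,\dots,1$ define
$$W_{k,h}=\min\Big\{1,\ \big[\hat P^{\mathrm x}_{k,h}U_{k,h+1}\big]_++\beta\sigma^{\mathrm x}_{k,h}+\beta\sigma^{\mathrm v}_{k,h}+2\epsilon\Big\},$$
$$U_{k,h}(s)=\sum_a\pi_{k,h}(a|s)W_{k,h}(s,a),\qquad \pi_{k+1,h}(a|s)=\pi_{k,h}(a|s)\frac{W_{k,h}(s,a)}{U_{k,h}(s)}.\tag{3}$$
Then set
$$G_h=\Big(\prod_{k=1}^KU_{k,h}\Big)^{1/K},\qquad R_h=2\exp\Big(\frac{H-h+1}{H}\Big)G_h.$$
For $h\le H$, both $W_{k,h}$ and $U_{k,h}$ take values in $[\epsilon,1]$. Thus (3) is well defined and $R_h\ge2\epsilon$. Also $R_{H+1}=0$.

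**Step 2: value estimates.** Put $\hat V_{H+1}=0$. For $h=H,\dots,1$, let $k(z)$ be the first index minimizing $\sigma^{\mathrm v}_{k,h}(z)$, and define
$$\hat Q_h(z)=\operatorname{clip}_{[0,H-h+1]}\Big(\hat r^{\mathrm v}_{k(z),h}(z)+\hat P^{\mathrm v}_{k(z),h}\hat V_{h+1}(z)\Big),\qquad \hat V_h(s)=\max_{a\in\mathcal A_{\ell,h}(s)}\hat Q_h(s,a).$$

**Step 3: elimination.** Set
$$\mathcal A_{\ell+1,h}(s)=\big\{a\in\mathcal A_{\ell,h}(s):\hat Q_h(s,a)\ge\hat V_h(s)-2HR_h(s)\big\}.$$

Write $\pi_{\ell,k}$ for the $k$-th exploration policy of level $\ell$. It uses only actions in $\mathcal A_{\ell,h}(s)$. Let $\hat\pi$ choose the first maximizer of the level-$L$ function $\hat Q_h(s,\cdot)$ over $\mathcal A_{L,h}(s)$.

### Playing

In episode $t$, draw an independent label $J_t$. Each bin of level $\ell$ has probability $q_\ell=p_\ell/(2KH)$. The remaining probability goes to a label $*$.

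- If $J_t=(\ell,k,h,e)$, play $\pi_{\ell,k}$ for the whole episode. Store the step-$h$ transition in bin $J_t$ and discard the other transitions.
- If $J_t=*$, play $\hat\pi$ and store nothing.

### Running time

To evaluate all step-$h$ functions at one state, we need the smoother weights for its $A$ actions. We also need the step-$(h+1)$ functions at the stored next states. There are at most $T$ stored states. One backward pass over them therefore takes $\mathrm{poly}(T,H,A)$ operations and smoother evaluations. The smoother of Lemma 6 requires only the eigendecomposition of a Gram matrix.

## 4. Proof of Theorem 5

A superscript $t$ denotes a quantity computed before episode $t$. All these quantities are jointly measurable in their arguments and the data.

### 4.1 Every regression has a fixed design and a fixed target

The *target* of the bin $(\ell,k,h,\mathrm x)$ is the level-$\ell$ function $U_{k,h+1}$. The target of $(\ell,k,h,\mathrm v)$ is the level-$\ell$ function $\hat V_{h+1}$.

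**Lemma 7.** Fix an episode $t$, a bin $j$ of step $h$, and $z\in Z$. The inequality below that corresponds to the type of $j$ holds with probability at least $1-2e^{-\iota}$:
$$\big|\hat P_jU_{k,h+1}-P_hU_{k,h+1}\big|(z)\le\beta\sigma_j(z)\qquad\text{(x-bin)},\tag{4}$$
$$\big|\hat r_j+\hat P_j\hat V_{h+1}-r_h-P_h\hat V_{h+1}\big|(z)\le H\beta\sigma_j(z)\qquad\text{(v-bin)}.\tag{5}$$

*Proof.* Realize the process with independent uniform random seeds, one for each action draw and one for each draw of $(y,s')$. Condition on all labels. In an episode labelled by a bin, call the seed of the stored transition an *output seed* of that bin. Call every other seed *free*.

The input stored in an episode is determined by the initial state, the policy played and free seeds. The initial states are constants.

Say that a bin *precedes* $(\ell,k)$ if it has level below $\ell$, or if it is an x-bin $(\ell,k',h',\mathrm x)$ with $k'<k$. We claim that the following are determined, at all times, by the free seeds and the output seeds of the bins preceding $(\ell,k)$:

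- the policy $\pi_{\ell,k}$;
- the inputs of all bins $(\ell,k,\cdot,\cdot)$.

Use lexicographic induction on $(\ell,k)$. The policy $\pi_{\ell,k}$ is computed from the bins of lower levels, the level-$\ell$ x-bins with $k'<k$, and the *inputs only* of the level-$\ell$ v-bins with $k'<k$. Each output is determined by its input and its seed. The induction hypothesis therefore gives the claim for the policy. The claim for the inputs follows, since they are generated by this policy and free seeds.

The target $U_{k,h+1}$ additionally uses only the outputs of the bins $(\ell,k,h',\mathrm x)$ with $h'>h$. The target $\hat V_{h+1}$ uses only the lower levels and the level-$\ell$ v-bins of steps $h'>h$. By the claim, the inputs of those v-bins do not depend on the output seeds of any level-$\ell$ v-bin.

Thus neither the inputs nor the target of $j$ depend on the output seeds of $j$. Condition also on all other seeds. The inputs $z_i$, the weights and the target are now fixed. The outputs of $j$ are independent, each with its true law given $z_i$.

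For an x-bin, the centered responses are 1-sub-Gaussian. By (1) and A($\mathcal F$), the bias is at most $\sigma_j(z)$.

For a v-bin, $0\le\hat V_{h+1}\le H-1$. The centered version of $y_i+\hat V_{h+1}(s_i')$ is sub-Gaussian with parameter $1+(H-1)/2\le H$. The bias is at most $\sigma_j(z)+(H-1)\sigma_j(z)$.

Since $\|\alpha(z)\|_2\le\sigma_j(z)$, the sub-Gaussian tail bound gives (4) and (5). $\square$

### 4.2 Exceptional states are hard to reach

We cannot take a union bound over $S$. Instead, let $E_h^t$ be the set of states $s$ at which (4) or (5) fails for some action and some bin of step $h$, at any level. Put $E^t_{H+1}=\emptyset$.

**Lemma 8.** With probability at least $1-\delta/4$, for all $t\le T$ and $h\le H$,
$$s_1^t\notin E_1^t\qquad\text{and}\qquad\sup_{z\in Z}P_h(E_{h+1}^t|z)\le2\epsilon.\tag{6}$$

*Proof.* There is a deterministic sequence $X^\circ=(z_1^\circ,\dots,z_n^\circ)$ with $n<T$ and $\sup_z\sigma(z;X^\circ)\le\epsilon$. Otherwise we could successively choose $T$ points of width above $\epsilon$. The sum in (2) would then exceed $T\epsilon^2=D$.

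For $h<H$ and any measurable $E\subset S$, apply (1) to $P_h\mathbf 1_E\in\mathcal F$. This gives
$$P_h(E|z)\le\epsilon+\epsilon\sum_{i=1}^nP_h(E|z_i^\circ)\qquad\text{for all }z.\tag{7}$$

By Lemma 7, each fixed state belongs to $E_h^t$ with probability at most
$$\delta_0:=4AKLe^{-\iota}=\frac{\delta}{4HT^2}.$$
By Fubini's theorem and Markov's inequality, $\sum_iP_h(E^t_{h+1}|z_i^\circ)$ exceeds 1 with probability at most $T\delta_0$. By (7), the probability that (6) fails for a given $t$ is at most $\delta_0+(H-1)T\delta_0\le\delta/(4T)$. Sum over $t$. $\square$

In the next two subsections we fix an episode for which (6) holds and omit $t$. The arguments there are deterministic.

### 4.3 The geometric mean controls every active action

Fix a level $\ell$, and put
$$c_h(z)=\min\Big\{1,\ \beta\min_k\sigma^{\mathrm v}_{k,h}(z)+2\epsilon\Big\}.$$

**Lemma 9.** If $s\notin E_h$ and $a\in\mathcal A_{\ell,h}(s)$, then
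$$P_hR_{h+1}(s,a)\le R_h(s),\tag{8}$$
$$\min\{1,\ c_h(s,a)+P_hR_{h+1}(s,a)\}\le R_h(s).\tag{9}$$

*Proof.* Write $z=(s,a)$ and $c=c_h(z)$. The update (3) telescopes:
$$1\ge\pi_{K+1,h}(a|s)\ge\frac1A\prod_{k=1}^K\frac{W_{k,h}(z)}{U_{k,h}(s)}.$$
Since $A^{1/K}\le e^{1/H}$, it follows that
$$\prod_{k=1}^KW_{k,h}(z)^{1/K}\le e^{1/H}G_h(s).\tag{10}$$

By (4), and because $c$ and $P_hU_{k,h+1}(z)$ lie in $[0,1]$,
$$W_{k,h}(z)\ge\min\{1,\ c+P_hU_{k,h+1}(z)\}\ge c+(1-c)P_hU_{k,h+1}(z).$$
Adjoin a point $\dagger$ to $S$ and set $U_{k,h+1}(\dagger)=1$. The right side is then $\int U_{k,h+1}\,d\omega$, where
$$\omega=c\,\delta_\dagger+(1-c)P_h(\cdot|z).$$
This probability measure does not depend on $k$. Hölder's inequality for $K$ functions gives
$$\prod_kW_{k,h}(z)^{1/K}\ge\int\prod_kU_{k,h+1}^{1/K}\,d\omega=c+(1-c)x,\tag{11}$$
where $x=P_hG_{h+1}(z)\in[0,1]$.

Let $\theta=2e^{(H-h)/H}\ge2$. Then $R_h(s)=\theta e^{1/H}G_h(s)$ and $P_hR_{h+1}(z)=\theta x$. Combining (10) and (11),
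$$R_h(s)\ge P_hR_{h+1}(z)+\theta c(1-x).$$
This proves (8). If $x\le1/2$, the last term is at least $c$. If $x>1/2$, then $R_h(s)\ge\theta x>1$. In both cases (9) follows. $\square$

### 4.4 The surviving policies are nearly optimal

Write $R_{\ell,h}$ for the function $R_h$ of level $\ell$.

**Lemma 10.** Every Markov policy $\pi$ that uses only actions in the sets $\mathcal A_{\ell+1,h}(s)$ satisfies
$$(V_1^*-V_1^\pi)(s_1)\le5H^2R_{\ell,1}(s_1).\tag{12}$$
Moreover,
$$(V_1^*-V_1^{\hat\pi})(s_1)\le2HR_{L,1}(s_1).\tag{13}$$

*Proof.* We show by induction on $\ell$ that $\mathcal A_{\ell,h}(s)$ contains a maximizer of $Q_h^*(s,\cdot)$ whenever $s\notin E_h$. This is clear for $\ell=1$. Assume it at level $\ell$.

*Accuracy.* We claim that
$$|\hat Q_h-Q_h^*|(s,a)\le HR_h(s)\qquad\text{for }s\notin E_h,\ a\in\mathcal A_{\ell,h}(s).\tag{14}$$
Because an optimal action is active, (14) implies $|\hat V_h-V_h^*|\le HR_h$ outside $E_h$. This last bound is trivial at step $H+1$. Assume it at step $h+1$. On $E_{h+1}$ the difference is at most $H$, and clipping cannot increase the error. So (5) and (6) give
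$$|\hat Q_h-Q_h^*|(s,a)\le H\beta\min_k\sigma^{\mathrm v}_{k,h}(s,a)+HP_hR_{h+1}(s,a)+2H\epsilon.$$
The left side is also at most $H$. Hence (9) yields (14).

*Elimination.* Let $s\notin E_h$. An active optimal action $a^*$ satisfies
$$\hat Q_h(s,a^*)\ge V_h^*(s)-HR_h(s)\ge\hat V_h(s)-2HR_h(s).$$
It therefore survives, which completes the induction on $\ell$. Every surviving action $a$ satisfies
$$Q_h^*(s,a)\ge\hat V_h(s)-3HR_h(s)\ge V_h^*(s)-4HR_h(s).\tag{15}$$

*Proof of (12).* Put $\Delta_h=V_h^*-V_h^\pi\in[0,H]$. We show by backward induction that $\Delta_h\le5H(H-h+1)R_h$ outside $E_h$. For $s\notin E_h$, inequalities (15), (8) and (6) give
$$\begin{aligned}\Delta_h(s)&=\sum_a\pi_h(a|s)\big[V_h^*(s)-Q_h^*(s,a)+P_h\Delta_{h+1}(s,a)\big]\\&\le4HR_h(s)+5H(H-h)R_h(s)+2H\epsilon.\end{aligned}$$
Since $2\epsilon\le R_h(s)$, the induction closes. Now use $s_1\notin E_1$.

*Proof of (13).* At level $L$ we have $(\hat V_h-V_h^{\hat\pi})(s)=(\hat Q_h-Q_h^{\hat\pi})(s,\hat\pi_h(s))$. The proof of (14) therefore applies with $Q^{\hat\pi},V^{\hat\pi}$ in place of $Q^*,V^*$. Both $V_1^*(s_1)$ and $V_1^{\hat\pi}(s_1)$ are thus within $HR_{L,1}(s_1)$ of $\hat V_1(s_1)$. $\square$

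### 4.5 Summing over episodes

We use two standard inequalities. Let $Y_t\in[0,1]$ be adapted, with conditional means $\mu_t$ given the past. Each of the following holds with probability at least $1-e^{-\iota}$:
$$\sum_t\mu_t\le2\sum_tY_t+2\iota,\qquad\qquad\sum_tY_t\le2\sum_t\mu_t+\iota.\tag{16}$$
Indeed, $e^{-y}\le1-y/2$ and $e^y\le1+2y$ on $[0,1]$. Hence $\exp\sum_t(\mu_t/2-Y_t)$ and $\exp\sum_t(Y_t-2\mu_t)$ have mean at most 1, and Markov's inequality applies.

**Lemma 11.** Put $M=77\beta H\sqrt{KHT(D+\iota)}$. With probability at least $1-\delta/2$, (6) holds for all $t$, and for every level $\ell$,
$$\sum_{t=1}^TR^t_{\ell,1}(s_1^t)\le M/\sqrt{p_\ell}.$$

*Proof.* Write $\bar\sigma=\min(1,\sigma)$. For a bin $j=(\ell,k,h,e)$, let $w_j^t$ be the mean of $\bar\sigma_j^t(z_h)$ along a trajectory of $\pi^t_{\ell,k}$ started at $s_1^t$. This number is determined before $J_t$ is drawn.

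Let $z_h^t$ be the pair visited at step $h$ of episode $t$, and set
$$Y_t=\mathbf 1\{J_t=j\}\,\bar\sigma_j^t(z_h^t)^2.$$
By (2), $\sum_tY_t\le D$. By the independence of $J_t$ and Jensen's inequality, $\mu_t\ge q_\ell(w_j^t)^2$. The first inequality in (16) and Cauchy–Schwarz give
$$\sum_tw_j^t\le N_\ell:=\sqrt{2T(D+\iota)/q_\ell}=2\sqrt{KHT(D+\iota)/p_\ell}.\tag{17}$$
This holds for all bins except with probability $2LKHe^{-\iota}\le\delta/4$. Assume (17) and (6).

By (4) and $W_{k,h}\le1\le\beta$, at every pair $z=(s,a)$ we have
$$W_{k,h}(z)\le P_hU_{k,h+1}(z)+2\beta\bar\sigma^{\mathrm x}_{k,h}(z)+\beta\bar\sigma^{\mathrm v}_{k,h}(z)+2\epsilon+\mathbf 1\{s\in E_h\}.$$
Unroll this inequality along $\pi^t_{\ell,k}$. By (6), each indicator has mean at most $2\epsilon$. Therefore
$$U^t_{k,1}(s_1^t)\le\sum_{h=1}^H\Big(2\beta w^t_{(\ell,k,h,\mathrm x)}+\beta w^t_{(\ell,k,h,\mathrm v)}+4\epsilon\Big).$$
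Since $T\epsilon=\sqrt{DT}\le N_\ell$, the sum over $t$ is at most $7\beta HN_\ell$. The arithmetic–geometric mean inequality gives $R_1\le\frac{2e}K\sum_kU_{k,1}$. Thus
$$\sum_tR^t_{\ell,1}(s_1^t)\le14e\beta HN_\ell\le M/\sqrt{p_\ell}.\qquad\square$$

**Proof of Theorem 5.** Let $g_t$ be the conditional mean of the regret in episode $t$, given the earlier episodes. An episode of level 1 has regret at most $H$. Lemma 10 covers all other labels. So, on the event of Lemma 11,
$$g_t\le p_1H+5H^2\sum_{\ell<L}p_{\ell+1}R^t_{\ell,1}(s_1^t)+2HR^t_{L,1}(s_1^t).$$
The choice of $p_\ell$ gives
$$p_1HT\le\frac12,\qquad\sum_{\ell<L}\frac{p_{\ell+1}}{\sqrt{p_\ell}}=4\sum_{\ell<L}\sqrt{p_\ell}\le\frac4{\sqrt{2H}},\qquad p_L=\frac1{2H}.$$
Consequently,
$$\sum_tg_t\le\frac12+\frac{20H^2M}{\sqrt{2H}}+2HM\sqrt{2H}\le\frac12+17H^{3/2}M.$$
Apply the second inequality in (16) to the episode regrets divided by $H$. With probability at least $1-\delta$,
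$$\mathrm{Reg}(T)\le1+34H^{3/2}M+H\iota.$$
Finally, $K\le3H\eta$, $\iota\le C\eta$ and $\beta\le C\sqrt\eta$. This proves the theorem. $\square$

## 5. The upper bounds of Section 1

### Continuous actions

Let $\mathcal A\subset\mathbb R^{d_A}$ be compact. Suppose that the $r_h^0$ and all $f\in\mathcal F$ are Hölder in the action, with a common exponent and constant. Then there is a finite net $\mathcal A_0$, of size polynomial in $T$, such that rounding an action to $\mathcal A_0$ changes each of these functions by at most $1/T$.

Let $V^0$ be the optimal value function when only $\mathcal A_0$ is allowed. By A($\mathcal F$), for every $a\in\mathcal A$,
$$r_h(s,a)+P_hV^0_{h+1}(s,a)\le V_h^0(s)+(H+1)/T.$$
Hence $V_1^*\le V_1^0+H(H+1)/T$. Running the algorithm on $\mathcal A_0$ adds at most $2H^2$ to the regret.

### Proof of Theorem 1 and Corollary 3

Apply Theorem 5 and Lemma 6 with $D=5\gamma_T+1$. For continuous actions, every $f\in\mathcal F$ satisfies
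$$|f(z)-f(z')|^2\le B^2\big(\kappa(z,z)-2\kappa(z,z')+\kappa(z',z')\big),$$
so the discretization above applies.

A linear MDP with features $\|\phi\|\le1$ is a kernel MDP with $\kappa(z,z')=\langle\phi(z),\phi(z')\rangle$. The standard normalization gives $B=\sqrt d$. The determinant–trace inequality then gives $\gamma_T\le\frac d2\ln(1+T)$. $\square$

### Proof of the upper bound in Theorem 4

Constants here depend on $\nu,d,B$. Partition $Z$ into $m^d$ cubes of side $1/m$. On each cube, Taylor's theorem approximates every $f\in\mathcal F$ within $\zeta=Cm^{-\nu}$ by a polynomial of degree less than $\nu$. Its coefficient vector, in the monomials centered at the cube, has norm at most $C$.

Given $z$, use only the design points in its cube, and let $n$ be their number. Apply Lemma 6 to the finite-dimensional kernel of these monomials. This gives weights $\alpha$ and a width $\sigma_0$. Within any one cube, the successive values of $\min(1,\sigma_0^2)$ sum to at most $C\ln(2T)$.

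For $f\in\mathcal F$, the bias is at most $\sigma_0+\zeta(1+\|\alpha\|_1)$, and $\|\alpha\|_1\le\sqrt n\,\sigma_0$. Thus (1) holds with
$$\sigma=\sigma_0+\zeta\sqrt n\,\sigma_0+\zeta.$$
Moreover,
$$\min(1,\sigma^2)\le3(1+\zeta^2n)\min(1,\sigma_0^2)+3\zeta^2.$$
Bound $n$ by the final count in its cube and sum over the cubes. The final counts total at most $T$, so (2) holds with
$$D=C\big(m^d+Tm^{-2\nu}\big)\ln(2T).$$
Choose $m=\lceil T^{1/(2\nu+d)}\rceil$, discretize the actions, and apply Theorem 5. $\square$

## 6. Lower bounds

Both lower bounds embed a bandit problem and use the following standard change of measure.

**Lemma 12.** In each of $n$ prescribed rounds, a learner chooses $a_t$ and observes a Bernoulli variable of mean $\frac12+f(a_t)$. The conditional laws of its other observations do not depend on $f$.

Let $f$ be drawn from a finitely supported prior. Suppose that $\max f=\sup|f|=\Delta\le1/8$ always, and that for every action $a$,
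$$\mathbb Ef(a)\le\Delta/2,\qquad\mathbb Ef(a)^2\le\frac1{64n}.$$
Then $\mathbb E\sum_t(\Delta-f(a_t))\ge n\Delta/8$.

*Proof.* Let $\mathbb P_f$ be the law of the interaction under $f$, and let $\mathbb P_0$ be its law under the zero function. Put $Y_f=\sum_t(\Delta-f(a_t))\in[0,2n\Delta]$. The prior average of $\mathbb E_0Y_f$ is at least $n\Delta/2$.

For $|x|\le1/8$,
$$\mathrm{KL}\big(\mathrm{Ber}(\tfrac12)\,\|\,\mathrm{Ber}(\tfrac12+x)\big)=-\tfrac12\ln(1-4x^2)\le4x^2.$$
By the chain rule, the prior average of $\mathrm{KL}(\mathbb P_0\|\mathbb P_f)$ is at most $1/16$. By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/\sqrt{32}$. The average of $\mathbb E_fY_f$ is therefore at least $n\Delta(\frac12-\frac2{\sqrt{32}})\ge n\Delta/8$. $\square$

### Proof of Theorem 2

We use a regularized form of the optimal design of Kiefer and Wolfowitz (1960). Choose $x_1,\dots,x_T$ with $\ln\det(I+B^2[\kappa_0(x_i,x_j)])\ge\gamma_T$. Let $\mathcal A$ be the set of these points, and let $\phi_a=\kappa_0(a,\cdot)$.

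For a distribution $\rho$ on $\mathcal A$, put $\Sigma_\rho=\sum_a\rho_a\,\phi_a\otimes\phi_a$. Choose $\rho$ to maximize $\ln\det(I+B^2T\Sigma_\rho)$. The maximum is at least $\gamma_T$. Put
$$\Lambda=B^{-2}I+T\Sigma_\rho,\qquad v=\max_{a\in\mathcal A}\langle\phi_a,\Lambda^{-1}\phi_a\rangle.$$
The derivative of the objective in $\rho_a$ is $T\langle\phi_a,\Lambda^{-1}\phi_a\rangle$. By optimality, every $a$ in the support of $\rho$ attains $v$.

Let $\mu_i\le B^2T$ be the nonzero eigenvalues of $B^2T\Sigma_\rho$. There are at most $T$ of them. Averaging over $\rho$ gives
$$Tv=\operatorname{tr}(T\Sigma_\rho\Lambda^{-1})=\sum_i\frac{\mu_i}{1+\mu_i}\le T.$$
Since $\ln(1+\mu)\le\frac\mu{1+\mu}\big(1+\ln(1+\mu)\big)$, we also have $Tv\ge\bar\gamma\ge4$.

Draw $b\sim\rho$, and set
$$f=\frac{\Lambda^{-1}\phi_b}{8\sqrt v},\qquad\Delta=\frac{\sqrt v}8\le\frac18.$$
Then $\|f\|_{\mathcal H}\le B/8$. By Cauchy–Schwarz, $|f(a)|\le\Delta=f(b)$ on $\mathcal A$. For every $a\in\mathcal A$,
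$$\mathbb Ef(a)^2=\frac{\langle\phi_a,\Lambda^{-1}\Sigma_\rho\Lambda^{-1}\phi_a\rangle}{64v}\le\frac1{64T}.$$
It follows that $\mathbb Ef(a)\le1/(8\sqrt T)=\Delta/\sqrt{Tv}\le\Delta/2$.

Take $S=\{0,1\}$, with initial state 0 and $P_1(1|s,a)=\frac12+f(a)$. All later transitions are uniform. The rewards are deterministic, with $r_2(s,a)=s$ and all others zero.

Each function $P_h(s'|\cdot)$ has norm at most $B/4+B/8<B/2$. So this MDP satisfies both Vakili's assumption and A($\mathcal F$). Its expected regret is $\mathbb E\sum_t(\Delta-f(a_t))$, where $a_t$ is the first action of episode $t$. By Lemma 12, for some $b$ this is at least $T\Delta/8\ge\sqrt{T\bar\gamma}/64$. $\square$

### Proof of the lower bound in Theorem 4

Let $T\ge2$, $m=\lceil T^{1/(2\nu+d)}\rceil$ and $\Delta=cm^{-\nu}$. Partition $S$ and $\mathcal A$ into cubes of side $1/m$. For each state cube, independently choose one of the $m^{d_A}$ action cubes uniformly at random.

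On each chosen product cube, place a rescaled copy of a fixed nonnegative smooth bump, supported in the interior and with maximum $\Delta$ at the center. Let the first reward be Bernoulli, with mean $\frac12$ plus the sum of the bumps. Let all later rewards be zero and all transitions uniform. For sufficiently small $c=c(\nu,d)$, A($\mathcal F$) holds.

Let the initial states cycle through the centers of the state cubes. A given center is used $n\le Tm^{-d_S}+1$ times. Condition on the choices made in the other state cubes. The bump $f$ at this center satisfies, for every action $a$,
$$\mathbb Ef(a)\le\Delta m^{-d_A}\le\Delta/2,\qquad n\,\mathbb Ef(a)^2\le n\Delta^2m^{-d_A}\le2c^2.$$
For $c\le1/12$, Lemma 12 applies. Summing over the centers gives expected regret at least $T\Delta/8=\Omega\big(T^{(\nu+d)/(2\nu+d)}\big)$. $\square$
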